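# Exact crossover from the classical to the quantum Kibble-Zurek scaling in the large-$N$ $\phi^4$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ramp across a quantum critical point is expected to show mean-field Kibble-Zurek (KZ) scaling when it is fast, and the scaling of the interacting critical point when it is slow. The evidence so far consists of freeze-out estimates and simulations. Here we derive this crossover from the equations of motion of the $O(N)$ $\phi^4$ lattice model at $N=\infty$. For every dimension, coupling, rate and time, we reduce the nonlinear dynamics to one linear integral equation with an explicit kernel, and prove that it has a unique solution. On the square lattice at weak coupling we prove that the correlation length crosses over from $\tau_Q^{1/3}$ to $\tau_Q^{1/2}$, and the excitation energy at the critical point from $\tau_Q^{-1}$ to $\tau_Q^{-3/2}$, as the quench time $\tau_Q$ grows. We obtain the full crossover functions, with error bounds uniform in $\tau_Q$. The crossover occurs at the Ginzburg length, which can exceed the lattice spacing by an arbitrarily large factor.

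---

The Kibble-Zurek (KZ) argument relates the state produced by a ramp through a continuous transition to the equilibrium critical exponents [1]. For quantum transitions it has been confirmed analytically in models that reduce to free particles [2], and it has been formulated as a general scaling limit [3]. Below the upper critical dimension, however, a weakly interacting system has two sets of exponents: mean-field ones away from the transition, and interacting ones close to it. Silvi, Morigi, Calarco and Montangero conjectured that the quench rate selects between the two [4]. They estimated the crossover time $\tau_Q^\times$ from the Ginzburg criterion, and observed both $\xi\sim\tau_Q^{1/3}$ and $\xi\sim\tau_Q^{1/2}$ in simulations of a $\phi^4$ chain. Gerster *et al.* found the same effect in spin-$s$ Ising chains, and proposed instead that the crossover occurs when the freeze-out length equals the lattice spacing [5]. Both estimates assume the freeze-out picture, and neither gives the function that joins the two power laws. In the large-$N$ sigma model, the quantum KZ time has been identified from the breakdown of the adiabatic expansion [6].

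In this Letter we solve the ramp exactly in an interacting $\phi^4$ model that has the same two pairs of exponents $(\nu,z)$ as the chain of Ref. [4], and we derive the crossover with no freeze-out assumption. We use the fact that the large-$N$ mode equations form a continuum of coupled Painlevé II equations. The integrability of such systems is known from random-matrix theory, where their decaying solutions were studied [7,8]. The large-$N$ model is also known to be integrable at constant couplings [9]. Painlevé II has been applied to ramps of a single collective mode [10], and Sinitsyn recently connected the limits $t\to\pm\infty$ for any finite number of classical modes [11]. The crossover concerns the state at finite times near the transition, which connection formulas do not provide. The finite-time solution and its scaling analysis are the new results here.

We consider the $N$-component version of the Hamiltonian of Ref. [4] on the infinite $d$-dimensional hypercubic lattice,

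$$
H=\frac12\sum_j\Big[\boldsymbol\pi_j^2+\Omega_0\tilde\epsilon(t)\,\mathbf y_j^2+\frac{2g}{N}(\mathbf y_j^2)^2\Big]+\frac12\sum_{\langle jl\rangle}(\mathbf y_j-\mathbf y_l)^2 ,
\tag{1}
$$

with $[y_j^a,\pi_l^b]=i\hslash\delta_{jl}\delta_{ab}$. The ramp is $\Omega_0\tilde\epsilon=-vt$, with $v=\Omega_0/\tau_Q$, and it starts from the ground state at $t=-\infty$. At $N=\infty$ the state is Gaussian, and its mode functions obey [12]

$$
\ddot f_\omega+(\omega^2+M)f_\omega=0,\qquad M=-vt+\lambda\sigma,\qquad \sigma=\int|f_\omega|^2\,d\rho(\omega).
\tag{2}
$$

Here $\lambda=4g\hslash$, the normalization is $\operatorname{Im}(\bar f_\omega\dot f_\omega)=-1/2$, and $\rho(\omega)$ is the fraction of momenta with $\sum_a4\sin^2(k_a/2)\le\omega^2$. Everything below follows from Eq. (2) without further approximation.

For $d\ge2$ the critical point is reached at $t_c=(\lambda/2v)\int d\rho/\omega$. In $d=2$, a small equilibrium gap $m$ satisfies $m^2+\lambda m/4\pi\simeq v(t_c-t)$. Thus $z=1$, with $\nu=1/2$ for $m\gg\lambda$ and $\nu=1$ for $m\ll\lambda$.

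We follow two observables. The correlation length is

$$
\xi=2|f_0|^2=\frac{2}{N\hslash}\sum_j\langle\mathbf y_0\cdot\mathbf y_j\rangle ,
$$

which equals $1/m$ in equilibrium. The excitation energy is

$$
E_{\rm exc}=\mathcal E-\frac12\int\omega\,d\rho,\qquad 
\mathcal E=\frac12\int\big(|\dot f_\omega|^2+\omega^2|f_\omega|^2\big)d\rho+\frac{M^2}{4\lambda}.
\tag{3}
$$

For $t\ge t_c$ this is the energy above the instantaneous ground state, per site and component, in units of $\hslash$.

Our first result is the solution of Eq. (2). Let $\Gamma$ consist of the three rays $\arg p=0,\pm2\pi/3$, oriented away from the origin. Using the principal branch of the arctangent, define

$$
\vartheta(p)=\frac{2p^3}{3v}+tp-\frac{\lambda}{2v}\int\arctan\frac p\omega\,d\rho(\omega),\qquad W=e^{-2\vartheta}.
\tag{4}
$$

*For all $d\ge1$, $\lambda>0$, $v>0$ and real $t$, the linear equation*

$$
u(p)=1-\frac1{2\pi}\int_\Gamma\frac{W(q)\,u(q)}{q+p}\,dq
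\tag{5}
$$

*has exactly one solution with $Wu\in L^2(\Gamma)$, and*

$$
|f_\omega(t)|^2=\frac{|u(i\omega)|^2}{2\omega},\qquad E_{\rm exc}(t)=\frac{v}{2\pi\lambda}\int_\Gamma W u\,dq .
\tag{6}
$$

Off $\Gamma$, the function $u$ is defined by the right side of Eq. (5). Since $|f_\omega|^2$ and its time derivative fix the Gaussian state, Eq. (6) determines all equal-time correlations. All proofs are given in the Supplementary material.

The crossover can be read from $\vartheta$. In $d=2$ and for $|\arg p|\le\pi/3$,

$$
2\vartheta(p)=2(t-t_c)\,p+\frac{4p^3}{3v}+\frac{\lambda p^2}{8v}+O\Big(\frac{\lambda|p|^3}{v}\Big).
\tag{7}
$$

The cubic term is that of the free field and defines the classical KZ length $v^{-1/3}$. The quadratic term comes from critical fluctuations and defines the quantum KZ length $(\lambda/v)^{1/2}$. We therefore introduce a length $\ell$, a weight $x\in(0,1)$ and a scaled time $s$ by

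$$
\frac{4}{3v\ell^3}+\frac{\lambda}{8v\ell^2}=1,\qquad x=\frac{\lambda}{8v\ell^2},\qquad s=\frac{t-t_c}{\ell}.
\tag{8}
$$

Eliminating $\ell$ shows that $x$ depends only on the ratio of $\tau_Q$ to a crossover time:

$$
\frac{\tau_Q}{\tau_Q^\times}=\frac{2x^3}{(1-x)^2},\qquad \tau_Q^\times=\frac{64\,\Omega_0}{9\,(g\hslash)^3}.
\tag{9}
$$

At $\tau_Q=\tau_Q^\times$ the two terms have equal weight. Let $u_{s,x}$ solve Eq. (5) with

$$
W_{s,x}(p)=\exp\big[-2sp-(1-x)p^3-x\,p^2\operatorname{sgn}\operatorname{Re}p\big],
\tag{10}
$$

and define the crossover functions

$$
\Xi(s,x)=\lim_{\kappa\to0^+}\frac{|u_{s,x}(i\kappa)|^2}{\kappa},\qquad 
\mathcal Q(x)=\frac1{16\pi x}\int_\Gamma W_{0,x}\,u_{0,x}\,dq .
\tag{11}
$$

They contain no microscopic parameter.

Our second result is the following. *The functions $\Xi$ and $\mathcal Q$ are continuous and strictly positive for all real $s$ and all $x$ in the closed interval $[0,1]$. In $d=2$, for each $s_0$ there is a $\lambda_0>0$ such that*

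$$
\xi(t)=\ell\,\big[\Xi(s,x)+O\big(\lambda(1-x)\big)\big],\qquad 
E_{\rm exc}(t_c)=\ell^{-3}\big[\mathcal Q(x)+O(\ell^{-1})\big],
\tag{12}
$$

*uniformly for $\lambda\le\lambda_0$, $|s|\le s_0$ and all $v>0$.*

The two KZ regimes are the endpoints of the interval in $x$. For $\Omega_0\ll\tau_Q\ll\tau_Q^\times$ one has $x\to0$, and at the critical point

$$
\xi\simeq4\pi\,\mathrm{Ai}(0)^2\Big(\frac{\tau_Q}{\Omega_0}\Big)^{1/3},\qquad 
E_{\rm exc}\simeq\frac{1}{48\sqrt3\,\pi}\,\frac{\Omega_0}{\tau_Q}.
\tag{13}
$$

For $\tau_Q\gg\tau_Q^\times$ one has $x\to1$. Both errors in Eq. (12) then vanish at fixed $\lambda$, and

$$
\xi\simeq\Xi(0,1)\Big(\frac{g\hslash\,\tau_Q}{2\Omega_0}\Big)^{1/2},\qquad 
E_{\rm exc}\simeq\mathcal Q(1)\Big(\frac{g\hslash\,\tau_Q}{2\Omega_0}\Big)^{-3/2}.
\tag{14}
$$

The same two exponents govern $\xi$ at any fixed $s$, including times after the transition has been crossed.

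We can now test the two proposed criteria. Inserting the Ginzburg width $|\epsilon_\times|\propto(g\hslash)^2/\Omega_0$ and the gap $m\simeq4\pi\Omega_0|\epsilon|/\lambda$ into the estimate of Ref. [4] gives $\tau_Q^\times\propto\Omega_0/(g\hslash)^3$, in agreement with Eq. (9). At the crossover $\ell=8/(3g\hslash)$, which diverges as $\hslash\to0$. The lattice-spacing criterion of Ref. [5], although successful for the spin chains tested there, therefore does not extend to this model.

The solution also confirms the role of the upper critical dimension. For $d\ge3$, small fixed $\lambda$ and $v\to0$,

$$
\xi(t_c)\simeq4\pi\,\mathrm{Ai}(0)^2\,(Z/v)^{1/3},\qquad 
Z=\begin{cases}\dfrac{\lambda}{24\pi^2}\ln\dfrac1v,&d=3,\\[2mm] 1+\dfrac{3\lambda}4\displaystyle\int_0^\infty\frac{\rho(\omega)}{\omega^4}\,d\omega,&d\ge4 .\end{cases}
\tag{15}
$$

The classical exponent thus survives for arbitrarily slow ramps, with a logarithmic correction at $d=3$.

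Two independent comparisons are available. First, the energy amplitude in Eq. (13), which we obtain from Eq. (5), equals the direct sum over free Airy modes. Second, Eq. (4) gives $|e^{2\vartheta(i\omega+0)}|^2=e^{-\pi\lambda\rho(\omega)/v}$. This is the Boltzmann factor $e^{-4\pi\mathcal Ij}$ of the late-time Bose profile found in Ref. [11] for $n$ modes of initial action $\mathcal I$, under the identifications $\lambda/v=4n\mathcal I$ and $\rho=j/n$.

In conclusion, the crossover conjectured in Ref. [4] follows from the dynamics of the large-$N$ $\phi^4$ model, and a single linear equation describes both regimes and all rates between them. The method relies on $N=\infty$ and on a ramp that is linear in time. It does not prove the conjecture for the one-component chain, and Eq. (12) does not cover the late stage $s\to\infty$. We have no closed form for the constants $\Xi(0,1)$ and $\mathcal Q(1)$. The exact solution is a natural starting point for a $1/N$ expansion of the crossover functions.

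# Supplementary material

We write $[a,b]=a\dot b-\dot ab$ for the Wronskian, and $a^*(\zeta)=\overline{a(\bar\zeta)}$. Roots and logarithms are principal.

## The initial state

We first construct the solution of Eq. (2) that starts in the adiabatic vacuum. Given $M(t)$ for $t\le-T$, let $\sigma[M]$ be computed from the positive-frequency WKB solutions.

If $M+vt$ is a finite sum of negative powers of $|t|$, the WKB series expands $\sigma[M]$ in such powers. A term $|t|^{-\beta}$ in $M$ first affects $\sigma$ at order $|t|^{-\beta-3/2}$. For any $\alpha$, iteration therefore gives a finite sum

$$
M_0=-vt+\frac{\lambda}{2\sqrt{v|t|}}+O(|t|^{-3/2})
$$

that is self-consistent up to $o(|t|^{-\alpha})$.

Put $M=M_0+\mu$, with $\|\mu\|=\sup|t|^\alpha|\mu|\le1$. Variation of constants gives

$$
\big|\delta|f_\omega|^2\big|\le4|f_\omega|^2\int_{-\infty}^t|f_\omega|^2|\delta\mu|\,dt' .
$$

Since $|f_\omega|^2\simeq1/(2\sqrt{v|t|})$, the map $\mu\mapsto-vt+\lambda\sigma[M]-M_0$ has Lipschitz constant at most $[1+o(1)]\lambda/[v(\alpha-\frac12)]$ as $T\to\infty$. For $\alpha=2+2\lambda/v$ and large $T$ it is a contraction of the unit ball. Its fixed point is the required solution.

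Equation (2) implies

$$
\dot{\mathcal E}=-\frac{v}{2\lambda}M .
\tag{S1}
$$

Together with $\mathcal E\ge M^2/4\lambda$, this bounds $M$ on finite intervals, so the solution exists for all $t$.

## A differential equation in the frequency

For $\operatorname{Im}\zeta\ge0$, let $f(t,\zeta)$ solve $\ddot f+(\zeta+M)f=0$ with

$$
f\simeq\frac{|t|^{i\lambda/4v}}{\sqrt2\,(\zeta-vt)^{1/4}}\exp\Big[\frac{2i}{3v}(\zeta-vt)^{3/2}\Big],\qquad t\to-\infty .
$$

By the Liouville-Green theorem [13], $f$ is analytic for $\operatorname{Im}\zeta>0$, where it is the solution that decays as $t\to-\infty$. It is continuous up to the real axis, and $f(t,\omega^2)=f_\omega$ up to a phase. Moreover,

$$
\dot f/f=-i\sqrt{\zeta-vt}+o(1),\qquad v\,\partial_\zeta f/f=i\sqrt{\zeta-vt}+o(1).
$$

The second relation follows from Cauchy's estimate, because the asymptotics is locally uniform in $\zeta$.

We claim that

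$$
v\,\partial_\zeta f=-\dot f+\frac\lambda2\int\frac{\bar f_\omega\,[f_\omega,f]}{\zeta-\omega^2}\,d\rho .
\tag{S2}
$$

This is a Lax equation of the type used in Refs. [7,8]. To verify it, call the right side $\chi$. Using $\partial_t[f_\omega,f]=(\omega^2-\zeta)f_\omega f$, we find

$$
\dot\chi=\Big(\zeta+M-\frac{\lambda\sigma}2\Big)f+\frac\lambda2\int\frac{\dot{\bar f}_\omega\,[f_\omega,f]}{\zeta-\omega^2}\,d\rho .
\tag{S3}
$$

One more derivative gives $\ddot\chi+(\zeta+M)\chi=(\dot M-\lambda\dot\sigma)f=-vf$. The function $v\,\partial_\zeta f$ obeys the same equation. The difference solves the homogeneous equation and is $o(f)$ as $t\to-\infty$, so it vanishes.

Next we show that $f$ is entire in $\zeta$. Equations (S2) and (S3) form a linear system for $(f,\dot f)$ whose coefficients are analytic off the band $[0,4d]$. Hence $f$ continues through the negative axis into the lower half-plane.

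The density of states in the variable $\omega^2$ lies in $L^{3/2}$ for every $d$. By the M. Riesz theorem [16], the coefficients converge in $L^1_{\rm loc}$ as the real axis is approached from either side. Both boundary values of $(f,\dot f)$ therefore exist and solve the corresponding boundary systems.

At $\zeta=\omega^2$ these two systems differ by a term proportional to $[f_\omega,f]$, which vanishes for the upper boundary value. So both boundary values solve the lower system, and they agree for $\zeta<0$. By uniqueness they agree everywhere. Thus $f$ is entire, and $[f,f^*]=i$ for all $\zeta$.

## Reduction to the linear integral equation

We follow the isomonodromy method [14] at fixed $t$. On $\mathbb C\setminus[0,\infty)$ define

$$
\Theta(\zeta)=\frac{\lambda}{4v}\int\ln(\omega^2-\zeta)\,d\rho,\qquad \Phi=e^{-i\Theta}f .
$$

This factor removes the trace of the system. The vector $Y=(\Phi,\dot\Phi)^T$ obeys $v\,\partial_\zeta Y=\mathcal AY$, with

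$$
\mathcal A=\begin{pmatrix}0&-1\\ \zeta+M-\frac{\lambda\sigma}2&0\end{pmatrix}
+\frac\lambda2\int\frac{d\rho}{\zeta-\omega^2}
\begin{pmatrix}-\operatorname{Re}\bar f_\omega\dot f_\omega&|f_\omega|^2\\-|\dot f_\omega|^2&\operatorname{Re}\bar f_\omega\dot f_\omega\end{pmatrix}.
$$

The matrix $\mathcal A$ is real for $\zeta<0$, so $\Phi^*$ solves the same system.

**Behaviour at infinity.** Using $\lambda\sigma=M+vt$, one finds

$$
\det\mathcal A=\zeta-vt-\frac{\lambda\mathcal E-v^2t^2/4}{\zeta}+O(\zeta^{-2}).
$$

The first component $y$ of any solution, divided by $\sqrt{-\mathcal A_{12}}=1+O(\zeta^{-1})$, is annihilated by $\partial_\zeta^2+v^{-2}\det\mathcal A+O(\zeta^{-2})$. With $\zeta=-p^2$ and $\theta=2p^3/3v+tp$, the two asymptotic forms are therefore

$$
y_\pm=p^{-1/2}e^{\pm\theta}\Big[1\pm\frac{\lambda\mathcal E}{vp}+O(p^{-2})\Big],\qquad \dot y_\pm\simeq\pm p\,y_\pm .
\tag{S4}
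$$

We use the standard result for such a singular point [13,14]. In each sector of opening $\pi/3$ where one form decays, there is a unique solution with that form. It keeps that form in closed subsectors of the concentric sector of opening $\pi$. Every independent solution has the growing form, up to a constant, inside the original sector.

Consider the sector $-\pi/2<\arg p<-\pi/6$, where $\operatorname{Im}\zeta>0$ and $y_+$ decays. There

$$
\operatorname{Im}(\bar f\dot f)=-\operatorname{Im}\zeta\int_{-\infty}^t|f|^2dt'<0 .
$$

The growing form would give $\dot f/f\simeq-p$, whose imaginary part is positive. Hence $\Phi$ is proportional to $y_+$, and its analytic continuation keeps this form for $-2\pi/3\le\arg p\le0$.

**A sectionally analytic function.** Put $\psi=e^{-i\pi/4}\Phi+e^{i\pi/4}\Phi^*$ and define

$$
U(p)=e^{-\vartheta(p)}\times\begin{cases}
\sqrt{2ip}\;\Phi(-p^2),&-2\pi/3<\arg p<0\quad\text{(I)},\\
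\sqrt{-2ip}\;\Phi^*(-p^2),&0<\arg p<2\pi/3\quad\text{(II)},\\
\sqrt{-2p}\;\psi(-p^2),&|\arg(-p)|<\pi/3\quad\text{(III)}.
\end{cases}
\tag{S5}
$$

Both $\vartheta$ and $\Theta(-p^2)$ are discontinuous on the imaginary axis. However,

$$
\vartheta+i\Theta=\theta+\frac{i\lambda}{2v}\int\ln(\omega+ip)\,d\rho ,
\tag{S6}
$$

which is analytic throughout sector I. So $U$ is analytic in all three sectors, and $U^*=U$. It is bounded near $p=0$, because $\operatorname{Re}\vartheta$ and $\operatorname{Im}\Theta$ are bounded there.

At $p=-i\omega$ with $\omega>0$, Eq. (S6) is purely imaginary, so

$$
|U(-i\omega)|^2=2\omega\,|f(t,\omega^2)|^2 .
\tag{S7}
$$

By Eq. (S4), $U$ tends to a constant at infinity in sector I. This constant has modulus one, by Eq. (S7) together with $\operatorname{Im}(\bar f\dot f)=-1/2$ and $\dot f/f\simeq-i\omega$. We multiply $f$ by a constant phase to make it equal to one. Expanding Eq. (S6) then gives

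$$
U=1+\frac{\lambda E_{\rm exc}}{vp}+O(p^{-2})
\tag{S8}
$$

in sector I, and by conjugation in sector II.

For $p\to+\infty$, both $e^{i\pi/4}\Phi$ and $e^{-i\pi/4}\Phi^*$ behave as $e^{\vartheta}/\sqrt{2p}$. The growing parts cancel in $\psi$, which is therefore the decaying solution. The Wronskian $[\Phi,\psi]=ie^{i\pi/4}$ fixes $\psi\simeq e^{-\vartheta}/\sqrt{2p}$ for $|\arg p|\le\pi/3$. Since $\vartheta$ is odd, $U\to1$ in sector III as well.

**The jumps.** Let $U_+$ and $U_-$ be the boundary values on the left and right of $\Gamma$. For $p>0$, the definition of $\psi$ gives $U_+-U_-=-i\sqrt{2p}\,e^{-\vartheta}\psi$. For $\arg p=-2\pi/3$ one has $\sqrt{2ip}=e^{-i\pi/4}\sqrt{-2p}$, so $U_+-U_-=-i\sqrt{2ip}\,e^{-\vartheta}\Phi^*$. The third ray follows by conjugation. In all three cases,

$$
U_+(p)-U_-(p)=-i\,W(p)\,U(-p).
\tag{S9}
$$

The Plemelj formula and Liouville's theorem now give

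$$
U(p)=1-\frac1{2\pi}\int_\Gamma\frac{W(q)U(-q)}{q-p}\,dq .
\tag{S10}
$$

Thus $u(p)=U(-p)$ is a bounded solution of Eq. (5). Equations (S7) and (S8) become Eq. (6).

We will also need the entire function $F=ff^*=\Phi\Phi^*$, which equals $|f_\omega|^2$ at $\zeta=\omega^2$. For $-\pi/2<\arg p<0$, Eq. (S5) gives

$$
2p\,F(-p^2)=-i\,U(p)U(-p)+\mathbf 1_{\{\arg p>-\pi/3\}}\,e^{2\vartheta(p)}U(p)^2 .
\tag{S11}
$$

The remaining values follow from $F^*=F$.

## Unique solvability

On $L^2(\Gamma,|dq|)$ define

$$
Kh(p)=\frac1{2\pi}\int_\Gamma\frac{h(q)}{q+p}\,dq .
$$

With $h=Wu$, Eq. (5) reads $(1+WK)h=W$. We show that $1+WK$ is invertible whenever $\vartheta$ is odd, real on the real axis, analytic for $\operatorname{Re}p\neq0$, and satisfies two conditions:

- **(a)** On $\Gamma$, $W=1+O(|p|^{1/2})$ near the origin, and $|W|\le Ce^{-c|p|^2}$ for some $c>0$.
- **(b)** The function $e^{2\vartheta}$ is bounded for $\pi/3\le\arg p<\pi/2$, and its boundary values on the imaginary axis have modulus at most one.

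Both conditions hold for Eq. (4), and for Eq. (10) with $0\le x\le1$. For (b), note that $\operatorname{Re}\arctan(p/\omega)\ge0$ when $\operatorname{Re}p>0$, and that $\cos3\phi\le-2\cos\phi$ and $\cos2\phi\le-\cos\phi$ for $\pi/3\le\phi\le\pi/2$.

**The index is zero.** The operator $K$ commutes with dilations and with rotation by $2\pi/3$. It is therefore diagonalized by the Mellin transform combined with the Fourier transform on $\mathbb Z_3$. Apply it to $h(re^{2\pi ij/3})=e^{2\pi ijn/3}r^\gamma$, with $\operatorname{Re}\gamma=-1/2$ and $n=0,\pm1$. The integral $\int_0^\infty r^\gamma dr/(r+a)=-\pi a^\gamma/\sin\pi\gamma$ gives the eigenvalues

$$
-\frac{1+2\cos[2\pi(\gamma-n)/3]}{2\sin\pi\gamma}=\frac{(-1)^{n+1}}{2\sin[\pi(\gamma-n)/3]} .
$$

All have modulus at most $1$ and real part at least $-1/2$. Hence $1+e^{-|p|/2}Ke^{-|p|/2}$ has Hermitian part at least $1/2$ and is invertible. So is $1+e^{-|p|}K$.

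By (a), $\int_\Gamma|W-e^{-|p|}|^2|dp|/|p|$ is finite, so $(W-e^{-|p|})K$ is Hilbert-Schmidt. Thus $1+WK$ is Fredholm of index zero.

**The kernel is trivial.** This step is a vanishing lemma in the manner of Ref. [15]. Suppose $(1+WK)h=0$. The equation is invariant under $h\to h^*$, so we may assume $h=h^*$. Set

$$
U(p)=-\frac1{2\pi}\int_\Gamma\frac{h(q)}{q-p}\,dq .
$$

This function satisfies $U^*=U$ and Eq. (S9). As the Cauchy transform of an $L^2$ density, it belongs to the Hardy class $H^2$ of each sector.

In the first quadrant define

$$
A(p)=U(-p)+i\,\mathbf 1_{\{\arg p>\pi/3\}}\,e^{2\vartheta(p)}U(p).
$$

By Eq. (S9), $A$ has no jump at $\arg p=\pi/3$. By (b), the product $AU$ is of class $H^1$, and Cauchy's theorem gives

$$
\int_0^\infty AU_+\,dp=i\int_0^\infty(AU)(i\omega)\,d\omega .
$$

On the positive axis $A$ is real and $\operatorname{Im}U_+=-WA/2$. The imaginary part of the last identity is therefore

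$$
-\frac12\int_0^\infty WA^2\,dp=\int_0^\infty\Big[|U|^2+\operatorname{Re}\big(ie^{2\vartheta}U^2\big)\Big]_{p=i\omega}\,d\omega .
$$

The right side is nonnegative by (b), while $W>0$ on the positive axis. Hence $A=0$ there, and $U$ vanishes in sector III.

It follows that $U$ has no jump on the positive axis. It is then an $H^2$ function of the sector $|\arg p|<2\pi/3$, and by Eq. (S9) its boundary values decay like $e^{-c|p|^2}$. A nonzero $H^2$ function has $\ln|U|$ integrable against harmonic measure [16]. Here the density of that measure decays only as $|p|^{-7/4}$, so $U\equiv0$ and $h=0$. This completes the proof of the first result.

## The crossover in two dimensions

For $d\ge2$, an integration by parts in Eq. (4) gives

$$
2\vartheta=2(t-t_c)p+\frac{p^3}{v}\Big[\frac43+\lambda J(p)\Big],\qquad 
J(p)=\int_0^\infty\frac{\rho(\omega)\,d\omega}{\omega^2(\omega^2+p^2)} .
\tag{S12}
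$$

For $|\arg p|\le\pi/3$ one has $|\omega^2+p^2|\ge\frac{\sqrt3}2\omega^2$. In $d=2$, $\rho=\omega^2/4\pi+O(\omega^4)$, and so

$$
\Big|J(p)-\frac1{8p}\Big|\le\frac2{\sqrt3}\int_0^\infty\Big|\rho-\frac{\omega^2}{4\pi}\Big|\frac{d\omega}{\omega^4}=:C_0<\infty .
$$

This proves Eq. (7).

**Uniform convergence.** Rescale $p\to p/\ell$, which leaves $K$ unchanged. The exponent of $W$ then differs from that of $W_{s,x}$ by at most $C_0\eta|p|^3$, where

$$
\eta=\frac{\lambda}{v\ell^3}=\frac34\lambda(1-x)=\frac{8x}{\ell}.
$$

For $\lambda\le2/(3C_0)$ this is at most half of the cubic term. On $\Gamma$, with $r=|p|$, it follows that

$$
|W-W_{s,x}|\le C_0\,\eta\,r^3\exp\Big[2s_0r-\tfrac12(1-x)r^3-\tfrac12xr^2\Big].
$$

The difference is therefore $O(\eta)$ in $L^1$, $L^2$ and $L^\infty$, uniformly in $x$.

The operator $1+W_{s,x}K$ is invertible and depends smoothly on $(s,x)$ in norm. Its inverse is thus bounded on the compact set $|s|\le s_0$, $0\le x\le1$. For small $\lambda_0$, a Neumann series gives

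$$
\|h-h_{s,x}\|_2=O(\eta),\qquad \int_\Gamma(h-h_{s,x})\,dq=O(\eta),
\tag{S13}
$$

where $h_{s,x}=W_{s,x}u_{s,x}$. The second estimate uses $h=W-WKh$. In the new variables Eq. (6) reads $\ell^3E_{\rm exc}=\int_\Gamma h\,dq/(16\pi x)$. Since $\eta/x=8/\ell$, this proves the energy formula in Eq. (12).

To reach $\omega=0$, we use the fact that $F$ is entire. The Cauchy transform is bounded from $L^2(\Gamma)$ to $L^2$ of the circle $|p|=2$. By Eqs. (S10), (S11) and (S13), $F/\ell$ differs by $O(\eta)$, in $L^1$ of that circle, from the same expression built with $W_{s,x}$ and $u_{s,x}$. Cauchy's formula then yields

$$
F(\zeta)=\ell\,\big[\mathcal S(\ell^2\zeta;s,x)+O(\eta)\big],\qquad |\zeta|\le\ell^{-2},
\tag{S14}
$$

where $\mathcal S$ is analytic in its first argument and smooth in $(s,x)$.

Letting $\lambda\to0$ at fixed $x\in(0,1)$ and using Eq. (6) identifies $\mathcal S(\kappa^2;s,x)=|u_{s,x}(i\kappa)|^2/2\kappa$. This extends to $x=0,1$ by continuity. Hence $\Xi=2\mathcal S(0;s,x)$, which proves the length formula in Eq. (12).

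**Positivity.** Equation (2) and the normalization of $f_0$ imply, for $F_0=|f_0|^2$,

$$
2F_0\ddot F_0+4MF_0^2=1+\dot F_0^2\ge1 .
$$

Derivatives in $s$ only multiply $W$ by powers of $p$. The bounds above therefore also control $\partial_s^2(F_0/\ell)$ and, by Eq. (S1), the quantity $\ell^2M=-\pi^{-1}\partial_s\int_\Gamma h\,dq$. The inequality then bounds $F_0/\ell$ below by a positive constant, uniformly in $x$ and $\lambda\le\lambda_0$. Thus $\Xi>0$.

For the energy, $|f_\omega||\dot f_\omega|\ge1/2$ shows that each mode contributes to $E_{\rm exc}$ an amount that is nonnegative and at least $1/(8|f_\omega|^2)-\omega/2$. By Eq. (S14), $|f_\omega|^2\le C\ell$ for $\omega\le1/\ell$, with some $C\ge1$. Each mode with $\omega\le1/(8C\ell)$ then contributes at least $1/(16C\ell)$. Hence $E_{\rm exc}\ge c\,\ell^{-3}$ for $\ell\ge1$, with $c>0$ independent of $x$ and $\lambda$. Letting $\lambda\to0$ at fixed $x$ gives $\mathcal Q\ge c$.

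**The classical endpoint.** At $s=x=0$ the weight $e^{-p^3}$ is invariant under rotation by $2\pi/3$, and by uniqueness so is $u_{0,0}$. The three rays then cancel in $\int_\Gamma h_{0,0}\,dq$. As this integral is smooth in $x$, the function $\mathcal Q$ extends continuously to $x=0$.

The construction (S5) also applies at $\lambda=0$, where up to a phase

$$
f=\sqrt{\pi/2}\;v^{-1/6}\,(\mathrm{Bi}+i\,\mathrm{Ai})\big(v^{1/3}t-v^{-2/3}\zeta\big).
$$

At $t=0$ this gives $\xi=4\pi\mathrm{Ai}(0)^2v^{-1/3}$. It also gives $W_{0,0}u_{0,0}^2=4\pi a\,\mathrm{Ai}(a^2)^2$ on the positive axis, where $p^3=4a^3/3$.

The kernel of Eq. (5) is symmetric, so $\partial_x\int_\Gamma Wu\,dq=\int_\Gamma(\partial_xW)\,u^2\,dq$. At $x=0$ the cubic term of $\partial_xW$ cancels among the rays, while the quadratic term enters with signs $-1,+1,+1$. Using $\int_0^\infty b\,\mathrm{Ai}(b)^2db=1/(6\sqrt3\pi)$, we obtain

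$$
\mathcal Q(0)=\frac1{16\pi}\int_0^\infty p^2\,W_{0,0}\,u_{0,0}^2\,dp=\frac1{36\sqrt3\,\pi}.
$$

With $\ell^{-3}=3v/4$, this is Eq. (13). The direct sum over free modes gives the same value:

$$
\frac1{8\pi}\int_0^\infty\big(|\dot f|^2+\zeta|f|^2-\sqrt\zeta\big)d\zeta=\frac{v}{24\pi}\operatorname{Re}(\bar f_0\dot f_0)=\frac{v}{48\sqrt3\,\pi}.
$$

## At and above the upper critical dimension

Let $|\arg p|\le\pi/3$. For $d\ge4$, the function $J$ is bounded and continuous at $p=0$. For $d=3$, $\rho=\omega^3/6\pi^2+O(\omega^5)$ gives $J=(6\pi^2)^{-1}\ln_+(1/|p|)+O(1)$, where $\ln_+=\max(\ln,0)$.

For small $v$, choose $\ell\gg1$ such that $v\ell^3=\frac43+\lambda J(1/\ell)$. At $t=t_c$, Eq. (S12) becomes after rescaling

$$
2\vartheta=p^3R(p),\qquad R(p)=\frac{4/3+\lambda J(p/\ell)}{4/3+\lambda J(1/\ell)} .
$$

As $v\to0$, $R\to1$ uniformly for $|p|$ in compact subsets of $(0,\infty)$. For small $\lambda$ one also has $\operatorname{Re}R\ge c/(1+\ln_+|p|)$ and $|R|\le C(1+|\ln|p||)$. Hence $W\to W_{0,0}$ in $L^2$ and $L^\infty$.

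The argument leading to Eq. (S14) now gives

$$
\xi/\ell\to\Xi(0,0)=4\pi\,\mathrm{Ai}(0)^2\,(3/4)^{1/3}.
$$

Substituting the definition of $\ell$, with $\ln\ell\simeq\frac13\ln(1/v)$ for $d=3$, yields Eq. (15).
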